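\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Av}{\overline{A}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\begin{center}
{\Large\bf Kissing Configurations in Dimensions 42 to 46}

\bigskip
{\bf Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Kissing configurations are constructed by projecting vectors from the first
two shells of an extremal 48-dimensional lattice. They raise the lower bound
for the kissing number in each of the dimensions 42--46, by between 3 and 19
per cent. All the counts can be checked by hand.

\section{Introduction}

Dorofeev, Sun and Wang \cite{DSW} recently used the extremal even unimodular
lattices of dimension 48 to improve the lower bounds for the kissing number
$\tau_n$, the greatest number of directions in $\RR^n$ at mutual angles of at
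least $60^\circ$, for $40\le n\le47$. Yang et al.\ \cite{Yang} then gained a
little more for $n=43$ and $45$. Except when $n=45$, each of these records is
the set of minimal vectors in a cross-section of the lattice. We will do
better by taking a parallel section that misses the origin and adjoining
vectors from sections near it. The following table compares our bounds with
the best earlier ones known to us. We do not claim that they are optimal.
\[
\begin{array}{c|rl|r|r}
n & \multicolumn{2}{c|}{\text{previous bound}} & \text{new bound} & \text{gain}\\ \hline
42 & 1792386 & \text{\cite{DSW}} & 1973655 & 10.1\%\\
43 & 2553792 & \text{\cite{Yang}} & 2816055 & 10.3\%\\
44 & \approx 4.15\cdot10^6 & \text{\cite{DSW}} & 4930965 & \approx 19\%\\
45 & 7380090 & \text{\cite{Yang}} & 7631685 & 3.4\%\\
46 & 12309600 & \text{\cite{DSW}} & 13348080 & 8.4\%
\end{array}
\]

The closest earlier construction is that of Cohn and Li \cite{CL}, who changed
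signs in sections of the Leech lattice to make room for extra spheres. In
dimensions 19--21 their altered vectors can be regarded as projections of
Leech vectors of norm 6, and their extra vectors as projections of minimal
vectors. Our configurations are analogues of these below dimension 48.

We write $N(x)=x\cdot x$ for the norm of a vector. The facts we use about root
lattices and their glue vectors are in \cite[Chap.~4]{SPLAG}.

\section{The two-shell construction}

Let $\Lambda$ be a lattice of minimal norm $\mu$ in an orthogonal sum
$U\oplus V$. For $u\in U$ and $\rho>0$ we call
\[
X(u,\rho)=\{v\in V:\ N(v)=\rho,\ u+v\in\Lambda\}
\]
a {\em layer}. Lattice points whose $U$-components are close together have
well-separated $V$-components. This is the estimate that Conway and Sloane use
for packings in \cite[Theorem~1]{CS}. For angles it takes the following form.

\begin{theorem}\label{th1}
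Let $S$ be a finite set of pairs $(u,\rho)$ such that
\begin{equation}\label{eq1}
N(u-u')\le\mu-\rho-\rho'+\sqrt{\rho\rho'}
\end{equation}
for all $(u,\rho),(u',\rho')\in S$, equal or not. Then
$\tau_{\dim V}\ge\sum_{(u,\rho)\in S}|X(u,\rho)|$.
\end{theorem}

\begin{proof}
The sum counts distinct lattice vectors $u+v$. Any two of them satisfy
\[
\mu\le N(u-u')+\rho+\rho'-2\,v\cdot v' .
\]
By \eqref{eq1}, $v\cdot v'\le\frac12\sqrt{\rho\rho'}$, so the angle between
$v$ and $v'$ is at least $60^\circ$.
\end{proof}

From now on $\Lambda$ is the lattice $P_{48p}$, which is even and unimodular
with $\mu=6$. It has a sublattice $\sqrt3\,(E_8\oplus E_8)$, the fixed lattice
of an automorphism of order 3 (Nebe \cite{Nebe}; see also \cite[\S3.1]{DSW}).
We choose one summand $\sqrt3\,E_8$ and call its span $\RR^8$. Since $\Lambda$
is integral and $E_8$ is self-dual, the component in $\RR^8$ of a vector
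$x\in\Lambda$ has the form $e(x)/\sqrt3$ with $e(x)\in E_8$. Put
\[
A_m(e)=\#\{x\in\Lambda:\ N(x)=m,\ e(x)=e\},
\]
and let $\Av_m(e)$ be the mean of $A_m(\gamma e)$ as $\gamma$ runs over the
Weyl group $W$ of $E_8$. (The elements of $W$ need not extend to symmetries of
$\Lambda$.) The following values will be established in \S3.
\begin{equation}\label{eq2}
\begin{array}{c|cc|cccc}
m & 6 & 6 & 8 & 8 & 8 & 8\\
N(e) & 4 & 6 & 6 & 8 & 10 & 12\\ \hline
\Av_m(e) & 9180 & 495 & 1084590 & \ge115605 & 9180 & 495
\end{array}
\end{equation}

Let $U$ be a $k$-dimensional subspace of $\RR^8$. For $d\in U$, let $g_j(d)$
be the number of vectors of norm $j$ in $E_8$ whose projection onto $U$ is $d$.

\begin{theorem}\label{th2}
Let $c\in E_8\cap U$ have norm $6$. Let $P$ and $Q$ be finite sets of vectors
of $U$ of norm at most $\frac43$, with $c\cdot d\in\{-2,1\}$ for $d\in P$ and
$c\cdot d\in\{-1,2\}$ for $d\in Q$. Suppose that
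\begin{enumerate}
\item[\rm(i)] $N(d-d')\le2+\min\{N(d),N(d')\}$ for $d,d'\in P$, and
\item[\rm(ii)] $N(d-d')\le\frac{11}{4}+\min\{N(d),N(d')\}$ for $d\in P$,
$d'\in Q$.
\end{enumerate}
Then
\begin{equation}\label{eq3}
\tau_{48-k}\ \ge\ B+\sum_{d\in P}\bigl(9180\,g_2(d)+495\,g_4(d)\bigr)
+\sum_{d\in Q}495\,g_2(d),
\end{equation}
where $B=1085085+115605\,g_2(0)+9180\,g_4(0)+495\,g_6(0)$.
\end{theorem}

\begin{proof}
Let $V$ be the orthogonal complement of $U$ in $\RR^{48}$. The vectors of norm
$m$ in $\Lambda$ with $U$-component $u=(c+d)/\sqrt3$ project onto the layer
$X(u,\rho)$, where
\[
\rho=6-\frac s3,\qquad s=N(c+d)+18-3m .
\]
We use the following pairs $(d,m)$, which are all different. The last column
will be needed for the count.
\[
\begin{array}{c|r|c|c|l}
d & c\cdot d & m & s & N(c+f)\\ \hline
0 & 0 & 8 & 0 & N(f)+6\\
0 & 0 & 6 & 6 & N(f)+6\\
d\in P & -2 & 6 & 2+N(d) & N(f)+2\\
d\in P & 1 & 8 & 2+N(d) & N(f)+8\\
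d\in Q & -1 & 6 & 4+N(d) & N(f)+4\\
d\in Q & 2 & 8 & 4+N(d) & N(f)+10
\end{array}
\]

Take two of these layers, labelled so that $0\le s\le s'\le6$. Then
$\rho,\rho'\ge4$, and so
\[
3\bigl(6-\rho-\rho'+\sqrt{\rho\rho'}\,\bigr)
=\frac{s+s'}2-\frac{(s'-s)^2}{6(\sqrt\rho+\sqrt{\rho'})^2}
\ \ge\ \frac{s+s'}2-\frac{s'-s}{16}.
\]
Since $3N(u-u')=N(d-d')$, condition \eqref{eq1} will follow from
\begin{equation}\label{eq4}
N(d-d')\le\frac{9s+7s'}{16}.
\end{equation}
This is trivial if $d=d'$. Suppose that just one of $d,d'$ is zero and that
the other has norm $\nu\le\frac43$. Then $s'\ge2+\nu$, and
$\frac7{16}(2+\nu)\ge\nu$, as required. If $d,d'\in P$, then \eqref{eq4}
follows from (i). If one vector lies in $P$ and the other in $Q$, then
$d\in P$ and $d'\in Q$. The right side of \eqref{eq4} is then at least
$\frac{23}{8}+\min\{N(d),N(d')\}$, and (ii) applies. Finally, if $d,d'\in Q$,
then
\[
N(d-d')\le2N(d)+2N(d')\le4+\frac{9N(d)+7N(d')}{16},
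\]
because both norms are at most $\frac43$. So Theorem~\ref{th1} applies.

The vectors of $E_8$ that project to $c+d$ are the vectors $c+f$, where
$f\in E_8$ projects to $d$. As $c\cdot f=c\cdot d$, their norms are those in
the last column of the table. Our configuration therefore has
$\sum_{(d,m)}\sum_fA_m(c+f)$ points. Applying any $\gamma\in W$ to $U$, $c$,
$P$ and $Q$ preserves the hypotheses, and replaces each term by
$A_m(\gamma(c+f))$. Hence some $\gamma$ gives at least
\[
\sum_{(d,m)}\sum_f\Av_m(c+f)
\]
points. We discard the terms not covered by \eqref{eq2}. The first two rows of
the table then contribute at least $B$, since $1084590+495=1085085$, and the
other rows contribute the two sums in \eqref{eq3}.
\end{proof}

In the cases below $B$ falls short of the kissing number of the central
section $\Lambda\cap V$ by less than one per cent. The gain comes from the
other layers. By moving from $0$ to $c$ we have shortened the vectors in the
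neighboring sections, and this relaxes \eqref{eq1}.

\paragraph{Dimension 46.}
Let $U$ be the plane of a root sublattice $A_2$ of $E_8$, so that the vectors
of $E_8$ orthogonal to $U$ form $E_6$. Let $\omega_0,\omega_1,\omega_2$ be
minimal vectors of $A_2^*$ with sum zero. They have norm $\frac23$ and mutual
inner products $-\frac13$. Take
\[
c=3\omega_0,\qquad P=\{-\omega_i\},\qquad Q=\{\omega_i\}\qquad(i=0,1,2).
\]
The left sides of (i) and (ii) are at most $2$ and $\frac83$. The lattice
$E_6$ has $72$, $270$, $720$ vectors of norms $2$, $4$, $6$, so $B=12243645$.
Each $\pm\omega_i$ is glued to a coset of $E_6$ with $27$ vectors of norm
$\frac43$ and $216$ of norm $\frac{10}3$, and so has $(g_2,g_4)=(27,216)$. Thus
\[
\tau_{46}\ge12243645+3\cdot354780+3\cdot13365=13348080 .
\]

\paragraph{Dimensions 45, 44 and 43.}
We use the usual coordinates for $E_8=D_8^+$, and let $U$ be the space of the
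first $k=3$, $4$ or $5$ of them. The vectors of $E_8$ orthogonal to $U$ form
$D_{8-k}$. Take $c=(2,1,1,0,\dots,0)$, and put
\[
\begin{array}{lll}
p_1=(-1,0,0), & p_2=(0,1,0), & p_3=(0,0,1),\\[3pt]
q_1=\hf(-1,-1,-1), & q_2=\hf(1,1,-1), & q_3=\hf(1,-1,1).
\end{array}
\]
In each row the inner products with $(2,1,1)$ are $-2,1,1$. For all $i,j$,
\[
N(p_i-p_j)\le2,\quad N(q_i-q_j)\le2,\quad N(p_i\pm q_j)\le\tfrac{11}4,\quad
N(q_i+q_j)\le3 .
\]

For $k=3$ take $P=\{p_i,q_i\}$ and $Q=\{-q_i\}$. The norms are $1$ and
$\frac34$, and the left sides of (i) and (ii) are at most $\frac{11}4$ and
$3$. The lattice $D_5$ has $40$, $90$, $240$ vectors of norms $2$, $4$, $6$,
so $B=6654285$. We have $(g_2,g_4)=(10,80)$ at $p_i$ and $(16,80)$ at
$\pm q_i$. Thus
\[
\tau_{45}\ge6654285+3\cdot131400+3\cdot186480+3\cdot7920=7631685 .
\]

For $k=4$ let $P$ consist of the nine unit vectors $(p_i,0)$ and
$(q_i,\pm\hf)$, and let $Q$ be empty. The left side of (i) is at most $3$. The
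lattice $D_4$ has $24$, $24$, $96$ vectors of norms $2$, $4$, $6$, so
$B=4127445$. Every member of $P$ has $(g_2,g_4)=(8,32)$. Thus
\[
\tau_{44}\ge4127445+9\cdot89280=4930965 .
\]

For $k=5$ take
\[
P=\{(q_i,\hf,\pm\hf)\},\qquad Q=\{(-q_i,\hf,\pm\hf)\}\cup\{(-p_i,0,0)\}.
\]
The twelve half-integral vectors have norm $\frac54$ and $(g_2,g_4)=(4,12)$.
The three integral ones have norm $1$ and $g_2=6$. The left side of (i) is at
most $3$. That of (ii) is at most $4$ if $d'$ is half-integral, and at most
$\frac{13}4$ otherwise. The lattice $D_3$ has $12$, $6$, $24$ vectors of norms
$2$, $4$, $6$, so $B=2539305$. Thus
\[
\tau_{43}\ge2539305+6\cdot42660+6\cdot1980+3\cdot2970=2816055 .
\]

\paragraph{Dimension 42.}
Let $U$ be the span of a root sublattice $E_6$, which we generate by
$A_2\oplus A_2\oplus A_2$ and $(\omega_0,\omega_0,\omega_0)$. Take
$c=(3\omega_0,0,0)$ and
\begin{align*}
P&=\{(-\omega_i,\omega_0,0),\ (-\omega_i,0,\omega_0):\ i=0,1,2\},\\
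Q&=\{(\omega_i,-\omega_j,0),\ (\omega_i,0,-\omega_j):\ i=0,1,2,\ j=1,2\}.
\end{align*}
These are minimal vectors of $E_6^*$, of norm $\frac43$, and the left sides of
(i) and (ii) are at most $\frac{10}3$ and $4$. The vectors of $E_8$ orthogonal
to $U$ form $A_2$, which has $6$, $0$, $6$ vectors of norms $2$, $4$, $6$, so
$B=1781685$. Each nontrivial coset of $A_2$ in $A_2^*$ has three vectors of
norm $\frac23$ and three of norm $\frac83$, so $g_2=g_4=3$ on $P\cup Q$. Thus
\[
\tau_{42}\ge1781685+6\cdot29025+12\cdot1485=1973655 .
\]

\section{The fibers over $E_8$}

It remains to prove \eqref{eq2}. We use the moments of spherical designs, as
Yang et al.\ \cite{Yang} do to count minimal vectors over the same sublattice.
We need the second shell as well, but averaging over $W$ makes the radial
moments sufficient.

Recall that $E_8$ has covering radius $1$, and that it has $240$, $2160$,
$6720$, $17520$, $30240$, $60480$ vectors of norms $2,4,\dots,12$. The group
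$W$ is transitive on the vectors of each of the norms $2$, $4$ and $6$. Those
of norm $8$ form two orbits, the $240$ doubled roots and $17280$ primitive
vectors.

\begin{lemma}\label{le1}
Every $e\in E_8$ is congruent modulo $3E_8$ to a vector of norm at most $8$.
If $e\equiv e'\pmod{3E_8}$, then $N(e)\equiv N(e')\pmod6$ and
\[
A_m(e)=A_{m'}(e'),\qquad\text{where } m'=m-\tfrac13\bigl(N(e)-N(e')\bigr).
\]
The same equation holds for the means $\Av$.
\end{lemma}

\begin{proof}
The covering radius of $3E_8$ is $3$ and norms in $E_8$ are even, which gives
the first assertion. The congruence of norms follows from
$N(e+3f)=N(e)+6\,e\cdot f+9N(f)$. The vector $(e'-e)/\sqrt3$ lies in
$\sqrt3\,E_8\subset\Lambda$, and translation by it is a bijection between the
sets counted by $A_m(e)$ and $A_{m'}(e')$. Applying this to $\gamma e$ and
$\gamma e'$ for every $\gamma\in W$ gives the last assertion.
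\end{proof}

Let $\Lambda_m$ be the set of vectors of norm $m$ in $\Lambda$. The extremal
theta series \cite[Chap.~7]{SPLAG} gives
\[
|\Lambda_6|=52416000,\qquad|\Lambda_8|=39007332000 .
\]
By Venkov's theorem \cite{Venkov}, each nonempty shell of an extremal even
unimodular lattice of dimension $48$ is a spherical $11$-design. That is, a
polynomial of degree at most $11$ has the same mean over the shell as over the
sphere that contains it. Now $h(x)=\frac12N(e(x))$ is $\frac32$ times the norm
of the component of $x$ in $\RR^8$. Integrating its powers over the sphere, we
obtain
\begin{equation}\label{eq5}
\sum_{x\in\Lambda_m}h(x)^j=|\Lambda_m|\left(\frac{3m}2\right)^{j}
\frac{4\cdot5\cdots(j+3)}{24\cdot25\cdots(j+23)}\qquad(1\le j\le5).
\end{equation}

\begin{lemma}\label{le2}
If $N(e)=2$, $4$, $6$, then $\Av_6(e)=116235$, $9180$, $495$, respectively.
\end{lemma}

\begin{proof}
Let $a_i$ be the number of $x\in\Lambda_6$ with $h(x)=i$. If $N(e)\ge10$,
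apply Lemma~\ref{le1} with $N(e')\le8$. Then $m'<6$, so $A_6(e)=0$ unless
$m'=0$ and $e'=0$. Thus the only minimal vectors with $h\ge5$ are the $240$
minimal vectors of $\sqrt3\,E_8$, for which $h=9$. Evaluating
$\sum_{x\in\Lambda_6}\binom{h(x)}{j}$ from \eqref{eq5} for $j=4,3,2,1$ gives
\begin{align*}
a_4+126\cdot240&=302400,\\
a_3+4a_4+84\cdot240&=4435200,\\
a_2+3a_3+6a_4+36\cdot240&=31449600,\\
a_1+2a_2+3a_3+4a_4+9\cdot240&=78624000 .
\end{align*}
Hence $a_4=272160$, $a_3=3326400$, $a_2=19828800$ and $a_1=27896400$. We
divide $a_1$, $a_2$, $a_3$ by the orbit sizes $240$, $2160$, $6720$.
\end{proof}

\begin{lemma}\label{le3}
If $N(e)=6$, $10$, $12$, then $\Av_8(e)=1084590$, $9180$, $495$, respectively.
If $N(e)=8$, then $\Av_8(e)$ is $115605$ when $e$ is primitive and $116235$
otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{le1}, a vector of norm $10$ is congruent modulo $3E_8$ to one of
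norm $4$. A vector of norm $12$ is congruent to one of norm $6$, since it
cannot lie in $3E_8$, whose norms are multiples of $18$. A doubled root $2r$
is congruent to $-r$. In all three cases $m=8$ gives $m'=6$, and the stated
values follow from Lemma~\ref{le2}.

If $N(e)\ge16$ and $e'\equiv e$ has norm at most $8$, then $N(e)-N(e')$ is a
multiple of $6$ greater than $6$, and so $m'\le4$. Then $A_8(e)\ne0$ would
force $m'=0$ and $e'=0$, making $e$ a vector of norm $24$ in $3E_8$, which is
impossible.

So if $b_i$ is the number of $x\in\Lambda_8$ with $h(x)=i$, we have $b_i=0$
for $i\ge8$, while
\[
b_5=30240\cdot9180=277603200,\qquad b_6=60480\cdot495=29937600 .
\]
Evaluating $\sum_{x\in\Lambda_8}\binom{h(x)}{j}$ from \eqref{eq5} for
$j=5,4,3$ gives
\begin{align*}
b_5+6b_6+21b_7&=480090240,\\
b_4+5b_5+15b_6+35b_7&=3900733200,\\
b_3+4b_4+10b_5+20b_6+35b_7&=18803534400 .
\end{align*}
Hence $b_7=1088640$, and
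\begin{align*}
b_4&=2025550800=240\cdot116235+17280\cdot115605,\\
b_3&=7288444800=6720\cdot1084590,
\end{align*}
which give the two remaining values.
\end{proof}

This proves \eqref{eq2}, and with it the bounds in \S1. As a check, the proof
of Lemma~\ref{le2} gives $a_4=272160$ and, by subtraction, $a_0=1092000$, in
agreement with the computer enumerations in \cite{DSW}. It also gives the mean
kissing numbers of the central sections in dimensions 42 and 43 as
\begin{align*}
1092000+6\cdot116235+6\cdot495+6&=1792386,\\
1092000+12\cdot116235+6\cdot9180+24\cdot495+12&=2553792,
\end{align*}
which are exactly the previous records.

\end{document}
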